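\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qn}{\mathbb{Q}_n}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp Moment Conditions for the Approximation and Estimation of $s$-Concave Densities via R\'enyi Divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

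\begin{document}
\maketitle

\begin{abstract}
Han and Wellner proved that for $-1/(d+1)<s<0$ the R\'enyi projection onto $s$-concave densities on $\R^d$ exists for every full-dimensional law with a first moment and is continuous in the Wasserstein metric. They left smaller $s$ open. We determine the exact moment condition for all $-1/d\le s<0$ with $s>-1$. On the line a first moment always suffices, although the divergence functional may be identically infinite. For $d\ge2$, any moment of order greater than one suffices at $s=-1/(d+1)$, and the moment of order $d|s|/(1+s)$ suffices below this value. Under these conditions the projection is continuous in all the senses considered by Han and Wellner, and the divergence estimator is strongly consistent off the model. The conditions cannot be lowered: for every weaker moment assumption there is a smooth density for which the estimator almost surely has no limit. On the model, a first moment suffices in every dimension. For $-1<s<-1/d$ the minimizer need not define a probability density.
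\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}

Let $s<0$ and $r=-1/s$. A density $f$ on $\R^d$ is $s$-concave if $f=g^{-r}$ for a convex function $g$; see \citet{Borell}. These classes contain the log-concave densities, and they admit heavier polynomial tails as $s$ decreases.

Behavior under misspecification is well understood in the log-concave case. \citet{CS} proved convergence of the maximum likelihood estimator off the model. \citet{DSS} showed that the log-concave projection is defined and Wasserstein continuous on all full-dimensional laws with a first moment, and \citet{BS} found its sharp H\"older exponent. For $s<0$, maximum likelihood was studied on the model by \citet{SW} and \citet{DW}.

\citet{KM10,KM18} developed an alternative that leads to a convex program. For $r>1$ and a probability measure $Q$ it reads
\begin{equation}\label{eq:L}
L(Q):=\inf_{g\in\cG}L(g,Q),\qquad L(g,Q):=\int g\dd Q+\frac1{r-1}\int g^{1-r}\dd x .
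\end{equation}
Here $\cG$ is the class of closed, convex, coercive functions $g:\R^d\to[0,\infty]$ whose domain has interior points. If the infimum is finite and attained at $g$, then $g^{-r}$ is the \emph{R\'enyi projection} of $Q$. The projection $\hat f_n$ of the empirical measure $\Qn$ of an i.i.d.\ sample is the \emph{R\'enyi divergence estimator}.

Write $\cQ^m$ for the laws that have a finite $m$th moment and are not concentrated on a hyperplane. Put $\cQ=\cQ^1$, and let $W_1$ be the Wasserstein distance.

\begin{theorem}[\citealp{HW}, Theorems 2.2 and 2.5]\label{thm:HW}
If $-1/(d+1)<s<0$, every $Q\in\cQ$ has a unique R\'enyi projection, which is a bounded density. If $Q_n\to Q$ in $(\cQ,W_1)$, the projections converge in weighted $L_1$ and supremum norms, and their directional derivatives converge locally.
\end{theorem}

In their Section 5.1, Han and Wellner ask what happens for $-1/d<s\le-1/(d+1)$ when $Q$ has a first moment but is not $s$-concave. The difficulty is that $L(Q)=\infty$ for a dense set of $Q\in\cQ$ (Remark~\ref{rem:inf}). For such $Q$ there is nothing to minimize. The estimator is still defined, however, and one can ask whether it converges. We work throughout under the assumption
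\begin{equation}\tag{S}\label{S}
-1/d\le s<0\ \text{ and }\ s>-1,\qquad\text{that is,}\qquad r\ge d\ \text{ and }\ r>1,
\end{equation}
and we put
\[
p:=\frac{d}{r-1}=\frac{d|s|}{1+s}.
\]
Thus $p>1$ exactly when $s<-1/(d+1)$.

\begin{theorem}\label{thm:main}
Assume \eqref{S} and let $m\ge1$. The following are equivalent.
\begin{enumerate}[(i)]
\item Either $d=1$, or $s>-1/(d+1)$, or both $m>1$ and $m\ge p$.
\item The R\'enyi projection of finitely supported laws extends to a continuous map from $(\cQ^m,W_1)$ to $L_1(\R^d)$.
\item For every $Q\in\cQ^m$, the estimator $\hat f_n$ converges almost surely in $L_1(\R^d)$.
\end{enumerate}
When they hold, the extension takes values in the bounded $s$-concave densities, solves \eqref{eq:L} whenever $L(Q)<\infty$, and is continuous in each of the senses \eqref{eq:c1}--\eqref{eq:c4} below.
\end{theorem}

So on the line, Theorem~\ref{thm:HW} extends to all $-1<s<0$ with no further hypothesis. For $d\ge2$, its range of $s$ is exactly the range in which a first moment is enough. For example, the Hellinger estimator ($s=-1/2$) emphasized by \citet{KM10} needs a first moment on the line and exactly a second moment in the plane. The topology in (ii) is that of $W_1$, so no convergence of $m$th moments is required.

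Our approach replaces \eqref{eq:L} by a variational inequality whose terms are always finite. It is a restricted form of the characterization in Theorem 2.9 of \citet{HW}. The compactness argument follows the pattern of \citet{DSS}, and we use their Lipschitz approximation of convex functions, which \citet{BS} made quantitative. The main work is to decide whether the inequality has a unique solution when $L(Q)=\infty$. The counterexample exploits the rigidity of polyhedral convex functions in dimension two and higher, a phenomenon that goes back to \citet{Johansen}. A related effect of nonintegrable convex functions, in martingale transport, appears in \citet{BHP}.

Section~\ref{sec:pos} contains the positive results and Section~\ref{sec:neg} the negative one. Section~\ref{sec:disc} discusses what lies outside Theorem~\ref{thm:main}. Proofs are in Section~\ref{sec:proofs}, and auxiliary lemmas are in Section~\ref{sec:app}.

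\subsection{Notation}
Lebesgue measure is $\lambda$, the Euclidean norm is $\|\cdot\|$, and $B(x,\rho)$ is an open ball. We use $\infty^{-r}=0$ and $0\cdot\infty=0$, and we take $s$-concave densities to be upper semicontinuous. The symbols $g$, $f=g^{-r}$ and $P(\mathrm dx)=f(x)\dd x$ always correspond to each other, with matching subscripts. For a closed proper convex function $g$ let
\[
g^{[M]}(x):=\inf_y\{g(y)+M\|x-y\|\}.
\]
For large $M$ this is a finite, convex, $M$-Lipschitz function, and $g^{[M]}\uparrow g$ as $M\to\infty$. We write $a\asymp b$ if $a/b$ lies between two positive constants.

\section{Theoretical properties of the projection}\label{sec:pos}

\subsection{Existence and uniqueness}

If $h$ is convex and $0<t<1$, then $g+t(h-g)_+=(1-t)g+t(g\vee h)$ is convex. Differentiating $L$ in these directions suggests the following notion.

\begin{definition}\label{def:weak}
Let $Q\in\cQ$. A probability density $f=g^{-r}$ with $g\in\cG$ is a \emph{weak projection} of $Q$ if
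\begin{equation}\label{eq:W}
\int(h-g)_+\dd P\le\int(h-g)_+\dd Q\qquad\text{for all Lipschitz convex }h:\R^d\to\R .
\end{equation}
The set of weak projections of $Q$ is denoted by $\Pi(Q)$.
\end{definition}

The right side of \eqref{eq:W} is finite, because $(h-g)_+\le h_+$.

\begin{theorem}\label{thm:exist}
Assume \eqref{S} and $Q\in\cQ$. Then $\Pi(Q)$ is nonempty and its elements are bounded. Moreover, $\Pi(Q)$ has exactly one element in each of the following cases.
\begin{enumerate}[(a)]
\item $L(Q)<\infty$. The element is then $g^{-r}$, where $g$ is the unique minimizer in \eqref{eq:L}.
\item $d=1$.
\item $d\ge2$, $s<-1/(d+1)$, and $t^p\,Q(\|x\|>t)\to0$ as $t\to\infty$.
\item $Q$ has an $s$-concave density. The element is then this density.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:inf}
By (a), the projection in the literal sense exists if and only if $L(Q)<\infty$. Testing with $g=1+\|x\|^m$ shows that this holds if $Q\in\cQ^m$ for some $m\ge1$ with $m>p$. It can fail in $\cQ$ whenever $r\le d+1$. Indeed, let $Q_\infty\in\cQ$ have density
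\[
q(x)\propto(e+\|x\|)^{-d-1}\{\log(e+\|x\|)\}^{-(d+1)/d}.
\]
Minimizing the integrand pointwise gives $L(Q_\infty)\ge\frac r{r-1}\int q^{1-1/r}=\infty$. Hence $L((1-\epsilon)Q+\epsilon Q_\infty)=\infty$ for all $Q$ and $0<\epsilon<1$. In particular, the convergence of values $L(Q_n)\to L(Q)$, which Han and Wellner also prove, does not extend to $r\le d+1$.
\end{remark}

\subsection{Weighted global convergence}

We say that $f_n\to f$ \emph{regularly} if the following four statements hold. First,
\begin{equation}\label{eq:c1}
\lim_{n\to\infty,\,x\to y}f_n(x)=f(y)\ \text{ for }y\notin\partial\{f>0\},\qquad
\limsup_{n\to\infty,\,x\to y}f_n(x)\le f(y)\ \text{ for all }y .
\end{equation}
Second, if $\kappa\le1$ or $\kappa<r-d$,
\begin{equation}\label{eq:c2}
\int(1+\|x\|)^\kappa|f_n-f|\dd x\to0 .
\end{equation}
Third, if $\kappa<r$ and $S$ is a closed set of continuity points of $f$,
\begin{equation}\label{eq:c3}
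\sup_{x\in S}\,(1+\|x\|)^\kappa|f_n(x)-f(x)|\to0 .
\end{equation}
Fourth, if $T$ is a compact set of differentiability points of $f$ in the interior of $\{f>0\}$, the one-sided directional derivatives satisfy
\begin{equation}\label{eq:c4}
\sup_{x\in T,\ \|\xi\|=1}|\nabla_\xi f_n(x)-\nabla_\xi f(x)|\to0 .
\end{equation}
These include all the modes of convergence of densities in Theorem 2.5 of \citet{HW}.

\begin{theorem}\label{thm:cont}
Assume \eqref{S}. Let $Q_n\to Q$ in $(\cQ,W_1)$ and $f_n\in\Pi(Q_n)$. Then every subsequence of $(f_n)$ has a further subsequence that converges regularly to an element of $\Pi(Q)$. In particular, if $\Pi(Q)=\{f\}$, then $f_n\to f$ regularly.
\end{theorem}

Almost surely $W_1(\Qn,Q)\to0$, and $\Qn\in\cQ$ for all large $n$. This gives consistency.

\begin{corollary}\label{cor:cons}
In each of the cases (a)--(d) of Theorem~\ref{thm:exist}, $\hat f_n$ converges regularly to the weak projection of $Q$, almost surely.
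\end{corollary}

Case (d) says that, under \eqref{S}, the estimator is consistent at every $s$-concave density with a finite mean. Corollary 2.8 of \citet{HW} asserts this for $-1/d<s\le-1/(d+1)$ when the density is $s'$-concave for some $s'>-1/(d+1)$. The argument invoked there uses $L(Q)<\infty$, which that hypothesis does not guarantee. Our proof needs neither condition.

\section{Limit behavior under weaker moment conditions}\label{sec:neg}

\begin{theorem}\label{thm:neg}
Let $d\ge2$. Suppose that either
\[
\text{\rm(A)}\quad d\le r<d+1\ \text{ and }\ 1\le m<p,\qquad\text{or}\qquad\text{\rm(B)}\quad r=d+1\ \text{ and }\ m=1 .
\]
Then there is $Q\in\cQ^m$ with a $C^\infty$ density such that, almost surely, $(\hat f_n)$ has at least two distinct limit points in $L_1(\R^d)$.
\end{theorem}

In particular, the fitted distributions do not converge even weakly. The construction puts mass near the vertices of a nested sequence of simplices with alternating orientation. For a suitable set of samples, $\hat f_n^{\,s}$ is then essentially an affine function plus a multiple of one fixed convex function. The multiple depends on the few most extreme observations, and their influence does not fade as $n$ grows.

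\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (i) and let $Q\in\cQ^m$. If $d=1$, use Theorem~\ref{thm:exist}(b). If $r>d+1$, or $r=d+1$ and $m>1$, then $m>p$, and Remark~\ref{rem:inf} puts us in case (a). Otherwise $d\ge2$, $r<d+1$ and $m\ge p$, so case (c) applies. Hence $\Pi(Q)$ is a singleton, and Theorem~\ref{thm:cont} gives (ii) and the final assertions. Next, (ii) implies (iii) because $W_1(\Qn,Q)\to0$ almost surely. Finally, if (i) fails, then $d\ge2$ and (A) or (B) holds, so (iii) fails by Theorem~\ref{thm:neg}.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{The range $s<-1/d$}
Assumption \eqref{S} cannot be relaxed. The functional \eqref{eq:L} requires $r>1$, so suppose $1<r<d$. Let $g(x)=\|x\|$ on a closed ball $B$ of radius $\rho$ about $0$, and $g=\infty$ elsewhere. Take $\rho$ so small that $\int g^{-r}<1$, and put $q=\rho^{-1}\int g^{1-r}$. Let $Q$ have mass $1-q$ at $0$ and mass $q$ spread uniformly over $\partial B$. Convexity along radii gives $\int\tilde g\,g^{-r}\dd x\le\int\tilde g\dd Q$ for all $\tilde g\in\cG$, with equality at $\tilde g=g$. Pointwise minimization now shows that $g$ is the unique minimizer in \eqref{eq:L}. Thus for a compactly supported $Q$, the function $g^{-r}$ can be unbounded and have mass less than one.

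\subsection{Further questions}
Theorem~\ref{thm:main} is sharp on the scale of moments. It does not describe the individual laws $Q$ for which $\Pi(Q)$ is a singleton when $d\ge2$, and case (d) shows that tails alone do not decide this. We have not treated laws without a first moment, nor moduli of continuity of the kind obtained by \citet{BS}.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section \ref{sec:pos}}

\begin{lemma}\label{lem:basic}
Let $f\in\Pi(Q)$. Then
\begin{align}
\int h\dd P&\le\int h\dd Q&&\text{for $h$ Lipschitz convex, or closed convex and nonnegative},\label{eq:cx}\\
\int(g\wedge c)\dd Q&\le\int(g\wedge c)\dd P&&\text{for }c>0,\label{eq:trunc}\\
Q(g\ge c)&\le\Big(C_d+\int\|x\|\dd Q\Big)c^{-1/4}&&\text{for }c\ge1 .\label{eq:tail}
\end{align}
Also $Q(\dom g)=1$, and the closure of $\dom g$ is the closed convex hull of the support of $Q$.
\end{lemma}

\begin{proof}
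Taking $h\equiv c$ in \eqref{eq:W} gives \eqref{eq:trunc}. Next apply \eqref{eq:W} to $Mh$, divide by $M$, and let $M\to\infty$. This gives $\int h_+\dd P\le\int h_+\dd Q$. Replacing $h$ by $h+c$, subtracting $c$ and letting $c\to\infty$ proves \eqref{eq:cx} for Lipschitz $h$. The other case follows from $h^{[M]}\uparrow h$. By \eqref{eq:trunc},
\[
Q(g\ge c)\le c^{-1/2}+P(g>c^{1/2})\le c^{-1/2}+P(\|x\|>c^{1/4})+c^{-r/2}\lambda(B(0,c^{1/4})).
\]
Now \eqref{eq:tail} follows from \eqref{eq:cx}, Markov's inequality and $r\ge d$. Hence $Q(\dom g)=1$. For the last claim, apply \eqref{eq:cx} to the distance from the closed convex hull of the support of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Convergence in $W_1$ makes $\|x\|$ uniformly integrable under the $Q_n$. By \eqref{eq:cx} with $h=(\|x\|-R)_+$, it is also uniformly integrable under the $P_n$.

Choose small open balls around $d+1$ affinely independent support points of $Q$, such that every simplex with one vertex in each of them contains a fixed ball $B(x_0,\delta)$. For large $n$ their $Q_n$-masses are bounded away from zero. By \eqref{eq:tail} there is $c$ such that $\{g_n<c\}$ meets each of them, so $g_n\le c$ on $B(x_0,\delta)$. The convex set $\{g_n\le2c\}$ contains this ball and has volume at most $(2c)^r$. It therefore lies in a fixed ball $B(x_0,R)$. Convexity along rays from $x_0$ gives
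\begin{equation}\label{eq:lin}
g_n(x)\ge c\,(\|x-x_0\|/R-1)_+ .
\end{equation}

By Lemma~\ref{lem:select}, any subsequence has a further subsequence along which \eqref{eq:epi} holds for some $g\in\cG$. We pass to it. Then $f_n\to f$ almost everywhere, so $\int f\le1$ by Fatou's lemma, and $\min g>0$ by Lemma~\ref{lem:positive}. Now \eqref{eq:epi} gives \eqref{eq:c1}. Together with \eqref{eq:lin} it also gives
\[
f_n(x)\le C(1+\|x\|)^{-r}\qquad\text{for large }n .
\]
This envelope proves \eqref{eq:c2} for $\kappa<r-d$. Bounded convergence on balls and uniform integrability prove it for $\kappa\le1$. In particular $\int f=1$.

A continuity point $y$ of $f$ either lies off $\partial\{f>0\}$ or has $f(y)=0$. In both cases \eqref{eq:c1} shows that $f_n(x_n)\to f(y)$ whenever $x_n\to y$. With the envelope, this proves \eqref{eq:c3}. If $x_n\to x\in T$, all subgradients of $g_n$ at $x_n$ converge to $\nabla g(x)$, by Theorem 24.5 of \citet{Rock}. Since $\nabla g$ is continuous on $T$, \eqref{eq:c4} follows by compactness.

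It remains to verify \eqref{eq:W}. Take $X_n\sim Q_n$ and $X\sim Q$ with $X_n\to X$ almost surely. The variables $(h-g_n)_+(X_n)$ are uniformly integrable, and by \eqref{eq:epi} their upper limit is at most $(h-g)_+(X)$. Two applications of Fatou's lemma give
\[
\int(h-g)_+\dd P\le\liminf_n\int(h-g_n)_+\dd P_n\le\limsup_n\int(h-g_n)_+\dd Q_n\le\int(h-g)_+\dd Q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}: existence and parts (a), (d)]
Boundedness follows from Lemma~\ref{lem:positive}. Finitely supported laws are dense in $(\cQ,W_1)$, so by Theorem~\ref{thm:cont} it suffices to prove existence for $Q=\sum_{i\le N}q_i\delta_{x_i}$ with all $q_i>0$.

We use the usual finite-dimensional reduction \citep[cf.][]{KM10}. For $y\in[0,\infty)^N$ let $g_y\in\cG$ be the largest convex function with $g_y(x_i)\le y_i$ for all $i$. On the convex hull of the $x_i$ it depends continuously on $y$. So
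\[
\Phi(y)=\sum_iq_iy_i+\frac1{r-1}\int g_y^{1-r}\dd x
\]
is lower semicontinuous and coercive, and it has a finite minimum at some $y$. If $L(\tilde g,Q)<\infty$, then $L(\tilde g,Q)\ge\Phi((\tilde g(x_i))_i)\ge\Phi(y)\ge L(g_y,Q)$. Thus $g=g_y$ minimizes $L(\cdot,Q)$.

For $\phi=1$ or $\phi=(h-g)_+$ we have $g+t\phi\in\cG$ when $0<t<1$. Differentiating at $t=0+$ by monotone convergence gives $\int\phi\,g^{-r}\dd x\le\int\phi\dd Q$. In particular $\int g^{-r}\le1$, so $\min g>0$ by Lemma~\ref{lem:positive}. Then $g-t$ is admissible for small $t>0$, which gives $\int g^{-r}=1$. Hence $g^{-r}\in\Pi(Q)$.

\emph{Part (a).} Let $f\in\Pi(Q)$ and $\tilde g\in\cG$. For every $x$, the function $y\mapsto yf(x)+y^{1-r}/(r-1)$ on $[0,\infty]$ is uniquely minimized at $y=g(x)$. Combining this with \eqref{eq:cx}, and with \eqref{eq:trunc} for $c\to\infty$, we get
\begin{equation}\label{eq:chain}
L(\tilde g,Q)\ge L(\tilde g,P)\ge L(g,P)\ge L(g,Q).
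\end{equation}
So $g$ is a minimizer. If $L(Q)<\infty$, any other minimizer equals $g$ almost everywhere. It then equals $g$ everywhere, since both are closed and convex and their domains have interior points.

\emph{Part (d).} Let $Q$ have density $f_0=g_0^{-r}$ and let $f\in\Pi(Q)$. With $h=g_0^{[M]}$, inequality \eqref{eq:W} reads $\int(h-g)_+(f_0-f)\dd x\ge0$. But where $h>g$ we have $g_0>g$, and so $f_0<f$. Hence $h\le g$ almost everywhere. Letting $M\to\infty$ gives $f_0\ge f$ almost everywhere. Both are probability densities, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(b)]
By part (a) and Remark~\ref{rem:inf}, we may assume $1<r\le2$. Let $I$ be the interior of the convex hull of the support of $Q$, and write $H_\mu(x)=\int(y-x)_+\dd\mu(y)$.

\emph{Step 1: knots.} Let $f\in\Pi(Q)$. By Lemma~\ref{lem:basic}, $I$ is the interior of $\dom g$, the laws $P$ and $Q$ have the same mean, and $H_P\le H_Q$. We claim that $g$ is affine on each open subinterval of $I$ on which $H_P<H_Q$.

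For $[a,b]\subset I$ put $k(y)=\int_{(a,b)}(y-x)_+\dd g'(x)$. Then $g-k$ is closed and convex. Apply \eqref{eq:W} with $h=(g-k)^{[M]}+c$ and let $M\to\infty$. Since $P$ and $Q$ are concentrated on $\dom g$, we obtain $\int(k\wedge c)\dd Q\le\int(k\wedge c)\dd P$. Letting $c\to\infty$ gives $\int_{(a,b)}(H_Q-H_P)\dd g'\le0$, which proves the claim.

\emph{Step 2: oscillation.} Suppose $f_1\ne f_2$ both belong to $\Pi(Q)$. Put $u=H_{P_1}-H_{P_2}$, and $w=g_2-g_1$ on $I$. The function $u\in C^1(\R)$ vanishes off $I$, and $u,u'\to0$ at both ends of $I$. On $I$, $u''=f_1-f_2$ has the sign of $w$. Interchanging the labels $1$ and $2$ changes the signs of both $u$ and $w$.

Let $(a,b)$ be a component of $\{u\ne0\}$, with labels chosen so that $u<0$ on it. There $H_{P_1}<H_Q$, so $g_1$ is affine and $w$ is convex. Moreover $w$ is positive somewhere in $(a,b)$, because a concave function with limit zero at both ends cannot be negative. Suppose $w$ is positive and nondecreasing near $b$. Then $u$ is negative and convex near $b$ with limit zero. This forces $b<\infty$ and $u'(b)>0$, and hence $b\in I$ and $w(b)>0$.

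Call $z\in I$ a \emph{crossing} if $u(z)=0$ and $u'(z)w(z)>0$. A convex function on $(a,b)$ that is positive somewhere is either positive and nondecreasing near $b$, or positive and nonincreasing near $a$. After reflecting the line if necessary, we therefore have a crossing $z_0$.

Given a crossing $z_k$, choose the labels so that $u'(z_k)<0$ and $w(z_k)<0$. Let $(z_k,z_{k+1})$ be the component of $\{u\neq0\}$ starting at $z_k$. On it, $w$ changes sign exactly once, at a point $\xi$, and increases afterwards. So $z_{k+1}$ is a crossing with the opposite signs. We obtain an infinite increasing sequence $(z_k)$. The numbers $u'(z_k)$ converge and alternate in sign, so
\[
0<\eta_k:=|u'(z_k)|\to0 .
\]

\emph{Step 3: a monotone quantity.} Put $\varphi_k=(f_1\wedge f_2)(z_k)$. We show that
\begin{equation}\label{eq:mono}
\eta_{k+1}\ge\eta_k\min\{1,(\varphi_{k+1}/\varphi_k)^{1/2}\}.
\end{equation}
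Use the labels just chosen on $[z_k,z_{k+1}]$, and write $u''=\psi f_1$ with $\psi=1-(g_1/g_2)^r$. The ratio $g_2/g_1$ is quasi-convex, since $g_1$ is affine. Hence $\psi$ is nonpositive on $[z_k,\xi]$ and nondecreasing on $[\xi,z_{k+1}]$, with $\psi(\xi)=0$.

Let $\bar x$ be the barycenter of $f_1$ on $[z_k,z_{k+1}]$ and put $x^*=\bar x\vee\xi$. Then $(x-x^*)(\psi(x)-\psi(x^*))\ge0$ on this interval. Also $\psi(x^*)\int_{z_k}^{z_{k+1}}(x-x^*)f_1\dd x=0$. Therefore
\[
0\le\int_{z_k}^{z_{k+1}}(x-x^*)u''\dd x=(z_{k+1}-x^*)\eta_{k+1}-(x^*-z_k)\eta_k .
\]
By Lemma~\ref{lem:ratio},
\[
\frac{\eta_{k+1}}{\eta_k}\ge\frac{\bar x-z_k}{z_{k+1}-\bar x}\ge\min\Big\{1,\Big(\frac{f_1(z_{k+1})}{f_1(z_k)}\Big)^{1/2}\Big\}.
\]
Since $f_1(z_k)=\varphi_k$ and $f_1(z_{k+1})\ge\varphi_{k+1}$, this proves \eqref{eq:mono}.

\emph{Step 4: contradiction.} The function $f_1\wedge f_2$ is unimodal, so $(\varphi_k)$ is eventually monotone. It cannot be eventually nondecreasing, by \eqref{eq:mono} and $\eta_k\to0$. So it is eventually nonincreasing, and \eqref{eq:mono} shows that $\eta_k^2/\varphi_k$ is bounded away from zero. Hence $\varphi_k\to0$ and $z_k\to\sup I$. One of the two convex functions, say $g_1$, is unbounded along $(z_k)$, so it increases near $\sup I$.

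For every second $k$ we have $u<0$ on $(z_k,z_{k+1})$. For large such $k$, $f_1\le\varphi_k$ on this interval, while its $P_1$-mass is at least $\int_{z_k}^{z_{k+1}}u''\ge\eta_k$. Consequently
\[
H_Q(z_k)\ge H_{P_1}(z_k)\ge\frac{\eta_k^2}{2\varphi_k}.
\]
This is impossible, since $H_Q(z_k)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}(c)]
Let $f_1,f_2\in\Pi(Q)$. Since $p>1$, the hypothesis gives $\int(\|x\|-R)_+\dd Q=o(R^{1-p})$. By \eqref{eq:cx}, the function
\[
\omega(\rho):=\rho^p\,(P_1+P_2)(\|x\|>\rho),\qquad\rho>0,
\]
is therefore bounded and tends to zero at infinity.

For large $R$ put $M=R^{p-1}$, $c=2R^p$, $h_i=g_i^{[M]}$ and $G_i=g_i\wedge c$. Fixing $x_i\in\dom g_i$, we have $h_i(x)\le g_i(x_i)+M\|x-x_i\|\le c+M(\|x\|-R)$. Also $h_i\le g_i$. Hence $h_i\le G_i+M(\|x\|-R)_+$. By \eqref{eq:cx} and \eqref{eq:trunc},
\[
\int h_2\dd P_1\le\int h_2\dd Q\le\int G_2\dd Q+o(1)\le\int G_2\dd P_2+o(1).
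\]
Adding the symmetric inequality gives
\begin{equation}\label{eq:DR}
\limsup_{R\to\infty}\int D_R\dd x\le0,\qquad D_R:=(h_2-G_1)f_1+(h_1-G_2)f_2 .
\end{equation}
As $R\to\infty$, $D_R$ tends to $(g_2-g_1)(f_1-f_2)$ where both $g_i$ are finite, and to $+\infty$ where exactly one is finite. It vanishes where neither is finite. The limit is thus nonnegative, and positive on $\{f_1\ne f_2\}$. By Fatou's lemma and \eqref{eq:DR}, it suffices to prove that $\int(D_R)_-\dd x\to0$.

Let $\underline g=g_1\wedge g_2$. The function $y\mapsto(y\wedge c)y^{-r}$ is decreasing, so
\[
(D_R)_-\le G_1f_1+G_2f_2\le2(\underline g\wedge c)\,\underline g^{-r}.
\]
Moreover $D_R\ge0$ outside the set
\[
E=\bigcup_{i=1,2}\{h_i<g_i,\ h_i<2\underline g\}.
\]
To see this, take a point outside $E$ at which, say, $g_1\le g_2$ and $g_1<\infty$. Then $h_1=g_1$. If $h_2=g_2$, then $D_R\ge(g_2-g_1)(f_1-f_2)\ge0$. Otherwise $h_2\ge2g_1$, and $D_R\ge g_1^{1-r}-g_2^{1-r}\ge0$.

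Since $2\le d\le r<d+1$, we can choose $\theta$ with
\begin{equation}\label{eq:theta}
0\le\frac{r-2}{d-1}<\theta<\frac{r-1}d=\frac1p .
\end{equation}
For $\epsilon>0$ and $k\in\mathbb Z$, put $A_k=\{2^kR^p\le\underline g<2^{k+1}R^p\}$ and $\rho_k=\epsilon2^{k\theta}R$. Outside $B(0,\rho_k)$ we use $\underline g^{-r}\le f_1+f_2$. Inside it, Lemma~\ref{lem:volume} gives
\[
\lambda\big(E\cap A_k\cap B(0,\rho_k)\big)\le C\rho_k^{d-1}2^kR^p/M .
\]
Because $p(r-1)=d$, the powers of $R$ cancel, and
\[
\int_{A_k}(D_R)_-\dd x\le C(2^k\wedge1)\Big\{\epsilon^{-p}2^{-kp\theta}\omega(\rho_k)+\epsilon^{d-1}2^{-k(r-1-(d-1)\theta)}\Big\}.
\]
By \eqref{eq:theta}, both $p\theta$ and $r-1-(d-1)\theta$ lie in $(0,1)$. Both terms are therefore summable over $k\in\mathbb Z$. The sum of the first terms tends to zero as $R\to\infty$, by dominated convergence. Hence $\limsup_R\int(D_R)_-\dd x\le C\epsilon^{d-1}$, and $\epsilon$ is arbitrary.
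\end{proof}

\subsection{Proofs for Section \ref{sec:neg}}

We first construct a discrete law, and smooth it at the end. Constants in this subsection depend only on $d$, $r$, $m$ and the choice of $a$ below.

\medskip\noindent\textbf{Scales.}
In case (A) fix $a$ with $(d+m)/r<a<p$. This is possible because $m<p$, and then $a>1$. Choose $\Lambda>d$ with $\Lambda^{a-1}=(d\Lambda-1)/(\Lambda-d)$. Put $R_0=0$, $w_0=1$, and for $j\ge1$
\[
\text{(A)}\quad R_j=\Lambda^j,\quad w_j=R_j^{d-ra};\qquad\qquad
\text{(B)}\quad R_j=\exp\big(d^{(d+1/2)j}\big),\quad w_j=d^{-j/2}/R_j .
\]
In both cases $\inf_{j\ge1}R_{j+1}/R_j>d$. Let $y_0=1$ and $y_1=2$, and define $\theta_j\in(0,1/4)$ and $y_{j+1}$ for $j\ge1$ by
\begin{equation}\label{eq:rec}
R_j/d=(1-\theta_j)R_{j-1}+\theta_jR_{j+1},\qquad y_j=(1-\theta_j)y_{j-1}+\theta_jy_{j+1}.
\end{equation}
Then
\[
\frac{y_{j+1}-y_j}{y_j-y_{j-1}}=\frac{1-\theta_j}{\theta_j}=\frac{R_{j+1}-R_j/d}{R_j/d-R_{j-1}} .
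\]
In case (A) this ratio equals $\Lambda^a$ for $j\ge2$, so $y_j\asymp R_j^a$. In case (B) it equals $d(R_{j+1}/R_j)(1+O(2^{-j}))$, so $y_j\asymp d^jR_j$. The following facts, for $j\ge1$, can now be read off in both cases.
\begin{enumerate}[(G1)]
\item $\theta_j\asymp R_j/R_{j+1}$, \ $y_j-y_{j-1}\asymp y_j$, \ and $y_{j+1}/R_{j+1}\asymp y_j/R_j\to\infty$.
\item $w_j\asymp R_j^d\,y_j^{-r}\int_{y_{j-1}/y_j}^1t^{d-r}\dd t$.
\item The sequences $w_jR_j$ and $w_jR_j^m$ are geometric with ratio less than one, while $w_jy_j$ is comparable to a geometric sequence with ratio greater than one.
\end{enumerate}

\medskip\noindent\textbf{A rigid convex function.}
Let $\Delta$ be a regular simplex centered at $0$ whose vertices $u_0,\dots,u_d$ are unit vectors. Then $-\Delta/d\subset\Delta$. Put
\[
K_j=(-1)^jR_j\Delta,\qquad v_{j,i}=(-1)^jR_ju_i,\qquad V_j=\{v_{j,0},\dots,v_{j,d}\}.
\]
So $K_0=V_0=\{0\}$, and $K_j$ lies in the interior of $K_{j+1}$. Define $\gamma:\R^d\to[1,\infty)$ by its sublevel sets:
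\[
\{\gamma\le(1-t)y_{j-1}+ty_j\}=(1-t)K_{j-1}+tK_j,\qquad0\le t\le1,\quad j\ge1 .
\]
By \eqref{eq:rec}, $(1-\theta_j)K_{j-1}+\theta_jK_{j+1}=-K_j/d\subset K_j$. Hence the support function of $\{\gamma\le y\}$ in any fixed direction is concave in $y$, and $\gamma$ is convex. It equals $y_j$ on $V_j$. By (G1),
\begin{equation}\label{eq:level}
\{\gamma\le y\}\subset B(0,CyR_j/y_j)\quad\text{for }y_{j-1}\le y\le y_{j+1},\ j\ge1 .
\end{equation}
In particular $\gamma(x)/\|x\|\to\infty$ as $\|x\|\to\infty$. Let $\Psi$ be the linear span of $\gamma$ and the affine functions. By \eqref{eq:rec}, each of the signed measures
\[
z_{j,i}=(1-\theta_j)\delta_{v_{j-1,i}}+\theta_j\delta_{v_{j+1,i}}-\frac1d\sum_{k\ne i}\delta_{v_{j,k}},\qquad j\ge1,\quad0\le i\le d,
\]
annihilates $\Psi$.

\medskip\noindent\textbf{Moving mass to the vertices.}
For $x\in K_j\setminus K_{j-1}$ define $t=t(x)$ by $\gamma(x)=(1-t)y_{j-1}+ty_j$. Write $x=(1-t)x'+tx''$ with $x'\in K_{j-1}$ and $x''\in K_j$, chosen measurably. Let $\pi_x$ be the probability measure that distributes mass $1-t$ over $V_{j-1}$ and mass $t$ over $V_j$, according to the barycentric coordinates of $x'$ and $x''$. Then
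\begin{equation}\label{eq:repro}
\int\psi\dd\pi_x=\psi(x)\qquad\text{for all }\psi\in\Psi .
\end{equation}
For an integrable function $f$ write $\pi f=\int\pi_xf(x)\dd x$.

For $j\ge1$, $\pi_x(V_j)$ vanishes off $K_{j+1}\setminus K_{j-1}$ and is at most $1\wedge(\gamma(x)/y_j)$. Split this region according to dyadic values of $\gamma$, and use \eqref{eq:level} and (G2). This gives
\begin{equation}\label{eq:upper}
(\pi\gamma^{-r})(V_j)\le CR_j^dy_j^{-r}\int_{y_{j-1}/y_j}^{y_{j+1}/y_j}(1\wedge t)\,t^{d-r-1}\dd t\le Cw_j .
\end{equation}
Hence $\int(1+\|x\|)\gamma^{-r}\dd x<\infty$.

Let $T_{j,i}$ be the set of points $(1-t)v_{j-1,i}+tx''$, where $0<t<1$ and $x''$ lies in the facet of $K_j$ opposite $v_{j,i}$, with its $d$ barycentric coordinates all at least $1/(2d)$. The functional $(-1)^{j+1}\langle u_i,\cdot\rangle$ is maximized over $K_j$ on this facet, and over $K_{j-1}$ only at $v_{j-1,i}$. So on $T_{j,i}$ this representation is the one that defines $\pi_x$. The sets $T_{j,i}$ are therefore disjoint, and
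\begin{equation}\label{eq:room}
\pi_x(\{v_{j,k}\})\ge t(x)/(2d)\qquad\text{for }x\in T_{j,i},\ k\ne i .
\end{equation}
The pyramid $T_{j,i}$ has height $R_j/d-R_{j-1}\asymp R_j$. By (G2),
\begin{equation}\label{eq:lower}
\int_{T_{j,i}}t(x)\gamma^{-r}\dd x\ge cR_j^d\int_0^1t^d(y_{j-1}+ty_j)^{-r}\dd t\ge cw_j .
\end{equation}
From \eqref{eq:repro}--\eqref{eq:lower} and (G3) we also get
\begin{equation}\label{eq:EJ}
E_J:=\int_{K_J}\gamma^{1-r}\dd x\asymp w_Jy_J\asymp\sum_{j\le J}w_jy_j\to\infty .
\end{equation}

Choose $b_0$ with $\int(b_0\gamma)^{-r}\dd x=1$. For $\vartheta=(\alpha,\xi,b)\in\R\times\R^d\times\R$ put
\[
g_\vartheta=\alpha+\langle\xi,\cdot\rangle+b\gamma,\qquad f_{\vartheta,J}=g_\vartheta^{-r}\one_{K_J},\qquad K_\infty:=\R^d .
\]
Let $\cN$ be a closed ball about $\vartheta_0=(0,0,b_0)$, so small that on it
\[
|g_\vartheta/g_{\vartheta_0}-1|\le C\|\vartheta-\vartheta_0\|\le1/2 .
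\]

\begin{lemma}\label{lem:cert}
There is $\epsilon>0$ with the following property. Let $2\le J\le\infty$, $\vartheta\in\cN$ and $0\le\sigma_{j,i}\le2\epsilon w_j$, and put
\[
\mu=\pi f_{\vartheta,J}+\sum_{1\le j<J}\sum_i\sigma_{j,i}z_{j,i}.
\]
Then $\mu$ is a positive measure of total mass $\int f_{\vartheta,J}$, and $\mu(\{v\})\asymp w_j$ for $v\in V_j$, $j\le J$. If $J<\infty$ and the total mass is one, the R\'enyi projection of $\mu$ is $f_{\vartheta,J}$.
\end{lemma}

\begin{proof}
Write $f=f_{\vartheta,J}$. For $x\in T_{j,i}$ with $j<J$ put
\[
\pi'_x=\pi_x+\frac{\sigma_{j,i}\,t(x)}{\int_{T_{j,i}}tf}\,z_{j,i},
\]
and put $\pi'_x=\pi_x$ elsewhere. For small $\epsilon$, \eqref{eq:room} and \eqref{eq:lower} give $\pi'_x\ge\pi_x/2$. So $\pi'_x$ is a probability measure satisfying \eqref{eq:repro}, and $\mu=\int\pi'_xf(x)\dd x$.

The lower bound on $\mu(\{v\})$ follows from \eqref{eq:room} and \eqref{eq:lower}, and is clear for $v=0$. The upper bound follows from \eqref{eq:upper} and $\theta_jw_j\asymp w_{j+1}$.

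For $x\in K_J$, the measure $\pi'_x$ is concentrated on $K_J$. For convex $h$, Jensen's inequality and \eqref{eq:repro} give $(h-g_\vartheta)_+(x)\le\int(h-g_\vartheta)_+\dd\pi'_x$. Integrating against $f$ proves \eqref{eq:W}, and Theorem~\ref{thm:exist}(a) applies.
\end{proof}

The next lemma expresses the rigidity of $\gamma$ in dual form.

\begin{lemma}\label{lem:flux}
Let $J<\infty$. Let $\nu$ be a signed measure on $V_0\cup\dots\cup V_J$ that annihilates $\Psi$ and satisfies $|\nu(\{v\})|\le w_j$ for $v\in V_j$. Then $\nu=\sum_{1\le j<J}\sum_i\sigma_{j,i}z_{j,i}$ with $|\sigma_{j,i}|\le Cw_j$, where $C$ does not depend on $J$.
\end{lemma}

\begin{proof}
The measure $z_{j,i}$ charges exactly one point of $V_{j+1}$. Working down from $V_J$, we can subtract multiples of the $z_{j,i}$ until the remainder is concentrated on $V_0\cup V_1$. On these $d+2$ points $\Psi$ contains all functions, so the remainder vanishes.

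It suffices to bound $S_j=\sum_i\sigma_{j,i}$ and $U_j=\sum_i\sigma_{j,i}u_i$, which determine $(\sigma_{j,i})_i$ linearly. The function $\gamma\wedge y_j$ is annihilated by $z_{k,i}$ for $k\ne j$. Integrating it against $\nu$ and using (G3) gives
\[
(1-\theta_j)(y_j-y_{j-1})|S_j|\le C\sum_kw_k(y_k\wedge y_j)\le Cw_jy_j .
\]
So $|S_j|\le Cw_j$.

The vector function $x\one\{x\notin K_j\}$ is annihilated by $z_{k,i}$ for $k\notin\{j,j+1\}$. Integrating it against $\nu$ gives, with $U_J=0$,
\[
\theta_jR_{j+1}\|U_j\|\le(1-\theta_{j+1})R_j\|U_{j+1}\|+Cw_jR_j .
\]
Since $\theta_jR_{j+1}\asymp R_j$, this says
\[
\frac{\|U_j\|}{w_j}\le\beta_j\frac{\|U_{j+1}\|}{w_{j+1}}+C,\qquad\beta_j=\frac{(1-\theta_{j+1})R_jw_{j+1}}{\theta_jR_{j+1}w_j}.
\]
In case (A), $\beta_j=\Lambda^{d-1-(r-1)a}$ for $j\ge2$. This is less than one, because $r\ge d$ and $a>1$. In case (B), $\beta_j\to0$. Downward induction now bounds $\|U_j\|/w_j$ uniformly in $j$ and $J$.
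\end{proof}

With $\epsilon$ from Lemma~\ref{lem:cert}, define
\[
\mu_J=\pi f_{\vartheta_0,J}+\epsilon\sum_{1\le j<J}\sum_iw_jz_{j,i},\qquad2\le J\le\infty .
\]
For finite $J$, call two measures on $V_0\cup\dots\cup V_J$ \emph{$\eta$-close} if their masses at each $v\in V_j$ differ by at most $\eta w_j$.

\begin{lemma}\label{lem:stable}
There is $\eta_0>0$ such that the following holds for all large finite $J$. If a probability measure $\mu$ is $\eta_0$-close to $\mu_J$, its R\'enyi projection is $f_{\vartheta,J}$ for some $\vartheta=(\alpha,\xi,b)\in\cN$. Moreover
\begin{equation}\label{eq:b}
b^{-r}=E_J^{-1}\int\gamma\dd\mu+o(1)\qquad\text{as }J\to\infty,\text{ uniformly in }\mu .
\end{equation}
\end{lemma}

\begin{proof}
Let $F_J(\vartheta)=\int(1,x,\gamma/E_J)f_{\vartheta,J}\dd x\in\R^{d+2}$. We claim that, in $C^1(\cN)$,
\[
F_J(\vartheta)\to F(\vartheta):=\Big(\int g_\vartheta^{-r}\dd x,\ \int x\,g_\vartheta^{-r}\dd x,\ b^{-r}\Big).
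\]
For the first $d+1$ coordinates this is dominated convergence. The last coordinate is the mean of $(g_\vartheta/\gamma)^{-r}$ under the probability density $E_J^{-1}\gamma^{1-r}\one_{K_J}$. By \eqref{eq:EJ}, the mass of these densities escapes to infinity, where $(1+\|x\|)/\gamma(x)\to0$. This proves the claim.

The matrix $DF(\vartheta_0)$ is block triangular. Its diagonal blocks are $-rb_0^{-r-1}$ and $-r$ times the Gram matrix of $1,x_1,\dots,x_d$ with weight $g_{\vartheta_0}^{-r-1}$. It is therefore invertible, and the inverse function theorem applies to $F_J$ at $\vartheta_0$ with constants that are uniform for large $J$.

By \eqref{eq:repro}, $F_J(\vartheta_0)=\int(1,x,\gamma/E_J)\dd\mu_J$. By (G3) and \eqref{eq:EJ}, replacing $\mu_J$ by $\mu$ changes this vector by at most $C\eta_0$. So for small $\eta_0$ there is $\vartheta\in\cN$ with
\[
\|\vartheta-\vartheta_0\|\le C\eta_0,\qquad F_J(\vartheta)=\int(1,x,\gamma/E_J)\dd\mu .
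\]
This gives \eqref{eq:b}. The signed measure
\[
\nu=\mu-\pi f_{\vartheta,J}-\epsilon\sum_{1\le j<J}\sum_iw_jz_{j,i}=(\mu-\mu_J)+\pi(f_{\vartheta_0,J}-f_{\vartheta,J})
\]
annihilates $\Psi$. By \eqref{eq:upper}, $|\nu(\{v\})|\le C\eta_0w_j$ for $v\in V_j$. If $\eta_0$ is small compared with $\epsilon$, Lemma~\ref{lem:flux} shows that $\mu$ has the form required in Lemma~\ref{lem:cert}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
\emph{Step 1: a discrete law.} Let $Q^\circ=\mu_\infty$. By Lemma~\ref{lem:cert} and (G3), $Q^\circ\in\cQ^m$. Write $\Qn^\circ$ for the empirical measure of a sample from $Q^\circ$, and $\hat f_n^\circ=(\hat g_n^\circ)^{-r}$ for its projection.

For $\tau\in\{0,1\}$ and large $J$, define a probability measure $\mu_{J,\tau}$ from $\mu_J$ by adding mass $\tau\eta_0w_J/2$ at each point of $V_J$, and then adjusting the mass at the origin. The adjustment is $O(w_J)$, so $\mu_{J,\tau}$ is $(\eta_0/2)$-close to $\mu_J$.

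From the definitions, $\mu_{J,\tau}-Q^\circ$ has total variation $O(w_J)$. By Lemma~\ref{lem:cert}, $\mu_{J,\tau}\le CQ^\circ$. Hence
\begin{equation}\label{eq:chi}
\int\Big(\frac{\mathrm d\mu_{J,\tau}}{\mathrm dQ^\circ}\Big)^2\dd Q^\circ\le1+Cw_J .
\end{equation}
Also $\int\gamma\dd\mu_J=b_0^{-r}E_J$. So by \eqref{eq:EJ} there is $c_1>0$ with
\[
E_J^{-1}\int\gamma\dd\mu_{J,0}\to b_0^{-r},\qquad\liminf_JE_J^{-1}\int\gamma\dd\mu_{J,1}\ge b_0^{-r}+3c_1 .
\]

Fix a small $\eta<\eta_0/2$ and a large $N$, and put $n=n_J=\lceil N/w_J\rceil$. Let $A_{J,\tau}$ be the event that $\Qn^\circ$ is concentrated on $V_0\cup\dots\cup V_J$ and is $\eta$-close to $\mu_{J,\tau}$. On this event $\int\gamma\dd\Qn^\circ$ differs from $\int\gamma\dd\mu_{J,\tau}$ by at most $C\eta E_J$. If $\eta$ is small and $J$ is large, Lemma~\ref{lem:stable} shows that on $A_{J,\tau}$ we have $\hat f_n^\circ=f_{\vartheta,J}$ with $\vartheta\in\cN_\tau$, where
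\[
\cN_0=\{\vartheta\in\cN:b^{-r}\le b_0^{-r}+c_1\},\qquad\cN_1=\{\vartheta\in\cN:b^{-r}\ge b_0^{-r}+2c_1\}.
\]

If the sample were drawn from $\mu_{J,\tau}$, Chebyshev's inequality would bound the probability of the complement of $A_{J,\tau}$ by
\[
\sum_{j\le J}\frac C{n\eta^2w_j}\le\frac C{N\eta^2}\le\frac12,
\]
provided $N$ is large. By Cauchy--Schwarz and \eqref{eq:chi}, the probability of $A_{J,\tau}$ under $Q^\circ$ is at least $\frac14(1+Cw_J)^{-n_J}$. This is bounded away from zero. So $A_{J,\tau}$ occurs for infinitely many $J$ with positive probability. That event is invariant under finite permutations of the sample, so by the Hewitt--Savage law it has probability one, for both values of $\tau$.

Put
\[
\varrho(f,\tilde f)=\Big(\int_{K_1}1\wedge|f-\tilde f|^2\dd x\Big)^{1/2}.
\]
The function $\gamma$ is not affine on $K_1$, so $\vartheta$ is determined by the restriction of $g_\vartheta$ to $K_1$. By compactness, the families $\{g_\vartheta^{-r}:\vartheta\in\cN_\tau\}$, $\tau=0,1$, are at a positive $\varrho$-distance $3\varrho_0$ from each other.

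\emph{Step 2: smoothing.} Let $\delta>0$ be small. The constants below do not depend on it. Put $B_0=B(0,R_1/(2d))$. For $v\in V_j$ consider the ball
\[
O_v=(v-\delta_jB_0)/(1-\delta_j).
\]
Choose $\delta_j\in(0,\delta)$ so small that the following hold.
\begin{itemize}
\item On $O_v$ we have $\|x-v\|\le\delta$ and $|\gamma(x)-\gamma(v)|\le\delta$.
\item The closed convex hull $K_j'$ of $K_j$ and the balls $O_v$, $v\in V_j$, satisfies $K'_j\subset K_{j+1}$ and $\lambda(K_j'\setminus K_j)\le\delta$.
\end{itemize}
Obtain $Q$ from $Q^\circ$ by spreading each atom $v$ over $O_v$ with a compactly supported $C^\infty$ density. The balls form a locally finite family, so $Q\in\cQ^m$ has a $C^\infty$ density. Couple the two samples so that $X_k\in O_{X_k^\circ}$.

Work on $A_{J,\tau}$, with $n=n_J$ and $J$ large. There $\int\|x\|\dd\Qn\le C$, and $\Qn(O_v)\ge c$ for $v\in V_1$. By \eqref{eq:tail}, a set $\{\hat g_n<C\}$ meets each of these $d+1$ balls. Since $K_1\supset B(0,R_1/d)$, it follows that $\hat g_n\le C$ on $B_0$.

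If $X_k^\circ\in V_j$, then $X_k^\circ=(1-\delta_j)X_k+\delta_jx$ for some $x\in B_0$. Thus $\hat g_n(X_k^\circ)\le\hat g_n(X_k)+C\delta$. Let $\hat f_n^\circ=f_{\vartheta,J}$, and let $\tilde g$ equal $g_\vartheta$ on $K_J'$ and $\infty$ elsewhere. Using the optimality of $\hat g_n$ and the choice of the $\delta_j$, we get
\[
L(\hat g_n,\Qn^\circ)\le L(\hat g_n,\Qn)+C\delta\le L(\tilde g,\Qn)+C\delta\le L(\hat g_n^\circ,\Qn^\circ)+C'\delta .
\]
By \eqref{eq:chain}, this implies
\[
\int_{K_1}\Big\{\frac{\hat g_n^{1-r}-g_\vartheta^{1-r}}{r-1}+g_\vartheta^{-r}(\hat g_n-g_\vartheta)\Big\}\dd x\le C'\delta .
\]
On $K_1$, $g_\vartheta$ lies between two positive constants. By strict convexity of $y^{1-r}$, the integrand is therefore at least $c\,(1\wedge|\hat f_n-\hat f_n^\circ|^2)$. So for small $\delta$ we have $\varrho(\hat f_n,\hat f_n^\circ)\le\varrho_0$ on $A_{J,\tau}$.

Almost surely, then, $(\hat f_n)$ has two subsequences whose terms are at $\varrho$-distance at least $\varrho_0$ from each other. By Theorem~\ref{thm:cont}, each has a further subsequence that converges in $L_1$, and the two limits differ.
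\end{proof}

\section{Appendix: auxiliary convex analysis}\label{sec:app}

\begin{lemma}[\citealp{DSS}, Lemma 4.2]\label{lem:select}
Let $\bar g,g_1,g_2,\ldots\in\cG$ with $g_n\ge\bar g$, and suppose $\limsup_ng_n<\infty$ on an open ball. Then there is $g\in\cG$ such that, along a subsequence,
\begin{equation}\label{eq:epi}
\lim_{n\to\infty,\,x\to y}g_n(x)=g(y)\ \text{ for }y\in\operatorname{int}\dom g,\qquad
\liminf_{n\to\infty,\,x\to y}g_n(x)\ge g(y)\ \text{ for all }y .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:positive}
If $r\ge d$, $g\in\cG$ and $\int g^{-r}\dd x<\infty$, then $\min g>0$.
\end{lemma}

\begin{proof}
The minimum is attained. Suppose $g(x_0)=0$, and take a closed ball not containing $x_0$ on which $g$ is bounded. On the convex hull of $x_0$ and this ball we have $g(x)\le C\|x-x_0\|$. Since $r\ge d$, $g^{-r}$ is not integrable there.
\end{proof}

\begin{lemma}\label{lem:volume}
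Let $g\in\cG$, $M,T,\rho>0$ and $h=g^{[M]}$. Then
\[
\lambda\big(\{h<g,\ h<T\}\cap B(0,\rho)\big)\le2d\,(2\rho)^{d-1}\,T/M .
\]
\end{lemma}

\begin{proof}
If $h(x)<g(x)$, the infimum defining $h(x)$ is attained at some $y\ne x$. Then $h$ decreases with slope $M$ along the segment from $x$ to $y$. So $\|\nabla h\|=M$ almost everywhere on $\{h<g\}$. On every line, $h\wedge T$ has total variation at most $2T$, because $h$ is convex and nonnegative. By Fubini's theorem, the integral of $|\partial_lh|$ over $\{h<T\}\cap B(0,\rho)$ is at most $2T(2\rho)^{d-1}$. Sum over $l=1,\dots,d$.
\end{proof}

\begin{lemma}\label{lem:ratio}
Let $\ell$ be affine on $[0,1]$ with $\ell(0)=A>0$ and $\ell(1)=B>0$. For $1\le r\le2$,
\[
\Gamma(r):=\frac{\int_0^1x\,\ell(x)^{-r}\dd x}{\int_0^1(1-x)\,\ell(x)^{-r}\dd x}\ge\min\{1,(A/B)^{r/2}\}.
\]
\end{lemma}

\begin{proof}
This is clear if $B\le A$, so let $A<B$. Substitute $y=\ell(x)$ in the numerator and $y=AB/\ell(x)$ in the denominator. This gives
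\[
\Gamma(r)=A^{r-1}B^{r-2}\,\frac{\int_A^B(y-A)y^{-r}\dd y}{\int_A^B(y-A)y^{r-3}\dd y}.
\]
If $3/2\le r\le2$, then $y^{r-3}\le B^{2r-3}y^{-r}$, so $\Gamma(r)\ge(A/B)^{r-1}\ge(A/B)^{r/2}$. The barycenter of $\ell^{-r}$ moves to the left as $r$ increases, so $\Gamma$ is decreasing. For $1\le r\le3/2$ we therefore have $\Gamma(r)\ge\Gamma(3/2)=(A/B)^{1/2}\ge(A/B)^{r/2}$.
\end{proof}

\end{document}
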